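# God's number and the scrambling time of the n×n×n Rubik's Cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that God's number for the $n\times n\times n$ Rubik's Cube is asymptotic to
$$T_n=\frac14\log\frac{24!}{(4!)^6}\cdot\frac{n^2}{\log n}=12.88\ldots\frac{n^2}{\log_2 n}.$$
We also prove that uniformly random moves scramble the cube with total variation cutoff at $T_n$. Thus random twisting reaches equilibrium, to first order, in the number of moves that an optimal solver needs.

## 1. Results

The cube is held fixed in space. A *move* turns one of its $3n$ slices by $90^\circ$, $180^\circ$ or $270^\circ$. Let $\mathcal X_n$ be the set of colourings reachable from the solved one.

**Theorem 1 (God's number).** The diameter of $\mathcal X_n$ and the largest distance from the solved state are both $(1+o(1))T_n$. For each fixed $\varepsilon>0$ and large $n$, a Las Vegas algorithm with polynomial expected running time joins any two states by at most $(1+\varepsilon)T_n$ moves. It uses only quarter turns.

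**Theorem 2 (cutoff).** Fix $\varepsilon>0$. Start from any state and make $T$ independent uniformly random moves. Let $d(T)$ be the total variation distance of the result from the uniform law on $\mathcal X_n$. There is $c=c(\varepsilon)>0$ such that, for large $n$,
$$d(T)\ge 1-e^{-cn^2}\ \text{ if } T\le(1-\varepsilon)T_n,\qquad d(T)\le e^{-n^c}\ \text{ if } T\ge(1+\varepsilon)T_n.$$

### Previous work

Demaine, Demaine, Eisenstat, Lubiw and Winslow [1] proved that God's number is $\Theta(n^2/\log n)$. Their counting argument gives the lower bound $(1-o(1))T_n$. Mrzyglocki, Rokicki, Perroni-Scharf and Demaine [2] ask for the correct leading constant. They come within an explicit factor of the lower bound: $2.37+o(1)$ in one version of their paper and $1.15+o(1)$ in another. Theorem 1 answers their question, although our algorithm is not practical. Finding a shortest solution for a given state is NP-hard [3].

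Much less was known about scrambling. For face turns of the $3\times3\times3$ cube, at least 26 random moves are needed [4]. For large $n$, I know of no earlier upper bound better than the roughly $n^7$ that follows from general diameter estimates [5]. Cutoff is known for Ramanujan graphs [6] and random Cayley graphs [7], but these results do not cover the cube.

### Method

Almost all of the state is an array indexed by pairs of slice depths. Section 3 shows that each move at one depth can supply almost $\log n$ units of entropy to that depth's row of the array. Combined with the block method of [1], which goes back to Lupanov [8], this gives Theorem 1.

For random moves, treating the rows one at a time loses a factor of two, because the last row is twice as long as the average row. The main step removes this loss. If a long row is far from uniform given the earlier rows, then many of its entries can be predicted. From the predictors we reconstruct most of the earlier scramble. After time $T_n$ this is impossible, because the scramble contains more information than the cube can store.

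Reconstruction from predictors is a paradigm from extractor theory [9]. Our way of hiding unknown moves in random noise was suggested by the proof of the spread lemma [10].

### Conventions

Groups act on the right. Densities, $L^2$ norms and relative entropy $\mathrm{KL}$ are taken with respect to the uniform law unless stated otherwise. Distances between laws are in total variation. Positive constants $c,C$ may depend on the fixed accuracy parameters, and $n$ is large. A quantity is *negligible* if it is at most $e^{-n^c}$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

## 2. Structure of the cube

Let $m=\lfloor n/2\rfloor-1$. The *index* $j\in[m]$ owns the six slices lying $j$ layers beneath a face. The remaining slices form the *core*: the six outer layers and, for odd $n$, the three middle slices.

Each sticker has two coordinates on its face. If they belong to distinct indices $v,j$, the sticker belongs to the *pair* $\{v,j\}$. The other $O(n)$ stickers are *special*, and each of them involves at most one index. Moves of index $j$ affect only stickers that involve $j$.

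A pair has 48 stickers, in two mirror-image orbits of 24. Let $\Omega$ be the set of their colourings with four stickers of each colour in each orbit, and put
$$\Lambda=\log|\Omega|=2\log\frac{24!}{(4!)^6}.$$
Call one index of the pair the *row* and the other the *column*; the roles are symmetric. Row, column and core moves generate a group $\Gamma\le S_{24}\times S_{24}$, the same for all pairs and all $n$. We use the standard fact [1, Lemmas 8 and 9] that
$$G:=A_{24}\times A_{24}\le\Gamma .$$
The group $G$ is normal in $\Gamma$, contains all commutators of $\Gamma$, and is transitive on $\Omega$.

Let $\mathcal C\subset G$ consist of the elements that are 3-cycles in both factors. It is a single conjugacy class, and it generates $G$. A row slice and a perpendicular column slice share exactly one sticker in each orbit. Hence **the commutator of perpendicular row and column moves lies in $\mathcal C$.**

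It follows that each $g\in G$ is represented by a fixed word $w_g$ that is a product of conjugates of such commutators. This word cancels completely if we delete either its row letters or its column letters.

**Lemma 3 (rectangles; cf. [1]).** Let $X,Y\subset[m]$ be disjoint and let $g\in G$. In $O(|X|+|Y|)$ moves one can apply $g$ to every pair in $Y\times X$ and fix all other stickers.

*Proof.* In $w_g$, perform each row letter at all indices of $Y$ and each column letter at all indices of $X$. Parallel slices commute. On any sticker that involves no index of $X$, or no index of $Y$, the word therefore cancels. ∎

Consequently $\mathcal X_n=\mathcal S\times\Omega^{\binom m2}$, where $\mathcal S$ is the set of reachable colourings of the special stickers. Since $\log|\mathcal S|=O(n)$,
$$\log|\mathcal X_n|=T_n\log n+O(n).$$
At most $(9n+1)^T$ states lie within $T$ moves of a given state. **This proves the lower bounds in both theorems.**

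### Continuous time

Let each slice make uniformly random turns at rate $1/6$, so that the total rate is $n/2$. The *trajectory* $\omega_j$ of index $j$ is a rate-one Poisson process of *marks* on $[0,t]$, each labelled by a type of move. Let $\omega_0$ be the trajectory of the core.

For a row trajectory $\sigma$, a column trajectory $\omega$ and a time interval $J$, let $F_J(\sigma,\omega)\in\Gamma$ be the time-ordered product of the marks of $\sigma$, $\omega$ and $\omega_0$ in $J$. Write $F=F_{[0,t]}$. The *row of $v$ to $A$* is the tuple of states of the pairs $(v,j)$, $j\in A$. If it starts at $y\in\Omega^A$ and $v$ has trajectory $\sigma$, it ends at
$$yF(\sigma,\omega_A):=\big(y_jF(\sigma,\omega_j)\big)_{j\in A}.$$
Everything in Sections 2–4 remains valid if only quarter turns are used.

**Lemma 4.** Any two elements of $\mathcal S$ are joined by $O(n)$ moves. At time $s$, the walk on $\mathcal S$ is within $Cne^{-cs}$ of uniform.

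*Proof.* Consider only the special stickers. The core moves generate a group $H$, which has bounded order because it acts alike at every index. The $H$-conjugates of the moves of one index generate a group $M$ of bounded order, which fixes all stickers not involving that index. The whole group is $M^mH$, and the first claim follows.

Let $\pi(u)\in H$ be the product of the core moves up to time $u$. The permutation at time $s$ is $(\mu_1,\dots,\mu_m)\pi(s)$, where $\mu_j$ is the product of $\pi(u)a\pi(u)^{-1}$ over the marks $(u,a)$ of $\omega_j$.

In each unit of time, with probability at least $c$ given the past, $\pi$ runs $|M|$ times through all of $H$, resting for time at least $c$ at each element. During such a unit, the increment of $\mu_j$ takes every value in $M$ with probability at least $c$. Except with probability $Ce^{-cs}$, there are at least $cs$ such units. Given such an $\omega_0$, the $\mu_j$ are independent and each is within $e^{-cs}$ of uniform. Finally, $\pi(s)$ is within $Ce^{-cs}$ of uniform on $H$. ∎

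## 3. Comparing two row trajectories

Concatenate the words $w_g$, $g\in G$, and delete the column letters. Call the result $\Pi$. Divide a unit time interval into $2|\Pi|+1$ equal slots. The interval is *rich* if its odd slots contain no mark of $\sigma\cup\omega_0$, while its even slots contain one each and these spell $\Pi$. This event has constant probability.

Let $\sigma'$ be a second row trajectory and let $h>0$. A mark of $\sigma$ at time $u$ is *exposed* if its neighbourhood $(u-h,u+h)$ contains no other mark of $\sigma$, $\sigma'$ or $\omega_0$. A *window* is an interval that contains a rich interval and, after it, the neighbourhood of an exposed mark.

**Lemma 5.** Fix $\sigma,\sigma',\omega_0$ with $r$ disjoint windows. Let $\omega$ be a random column trajectory of rate $\lambda\ge1$, where $\lambda h\le1$. Then the law of $(F(\sigma,\omega),F(\sigma',\omega))$ is within $Ce^{-c\lambda hr}$ of a law invariant under $G\times\{1\}$.

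*Proof.* Over an interval of length at least a fixed constant, the product of the column moves takes every possible value with probability at least $c$, uniformly in $\lambda\ge1$. In a rich interval we can thus restore the column letters of any one $w_g$. So for each $g\in G$ there is a $g'$ such that the increment there is $(g,g')$ with probability at least $c$.

Suppose the exposed mark has type $b$, and choose a perpendicular column move $a$. The increment over its neighbourhood takes each of the values $(ab,a)$ and $(ba,a)$ with probability at least $c\lambda h$.

Condition on the increment $z$ between these two intervals. The combined increment has atoms of mass at least $c\lambda h$ at
$$(g,g')\,z\,(ab,a)\quad\text{and}\quad(g,g')\,z\,(ba,a),\qquad g\in G.$$
The quotients $xy^{-1}$ of these atoms generate a group that contains some $(e,1)$ with $e\in\mathcal C$ and whose first projection contains $G$. This group therefore contains $G\times\{1\}$.

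Let $\mathcal H\subset L^2(\Gamma\times\Gamma)$ be the orthogonal complement of the $(G\times\{1\})$-invariant functions. Averaging the translations by these atoms has norm less than 1 on $\mathcal H$, since equality would give a nonzero vector fixed by all the quotients. There are finitely many possible sets of atoms, so the norm is at most $1-c$. Each window thus contracts $\mathcal H$ by $1-c\lambda h$. Increments on disjoint intervals are independent, and the lemma follows. ∎

**Lemma 6.** Let $\Omega'$ be either $\Omega$, or $\mathcal C$ with the conjugation action. Let all row and column trajectories have rate one, and let $U(\sigma,\omega_0)$ take finitely many values. For $f$ of mean zero on $(\Omega')^A$, put
$$f_u(y)=\mathbb E_\sigma\big[\mathbf 1_{U=u}\,f(yF(\sigma,\omega_A)^{-1})\big].$$
Then $\mathbb E_{\omega_0,\omega_A}\sum_u\|f_u\|_2^2\le Ce^{-ct}\|f\|_2^2$, uniformly in $A$.

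*Proof.* The left side equals
$$\mathbb E_{\omega_0,\sigma,\sigma'}\big[\mathbf 1_{U=U'}\langle f,\Theta^{\otimes A}f\rangle\big],$$
where $\Theta$ is translation by $F(\sigma,\omega)F(\sigma',\omega)^{-1}$, averaged over one column $\omega$. On mean-zero functions, $\Theta^{\otimes A}$ has norm at most that of $\Theta$.

Take $h=1/4$. The intervals $[2i,2i+2)$ are windows independently, each with constant probability. So, except with probability $Ce^{-ct}$, there are $ct$ windows. Lemma 5 then bounds the norm by $Ce^{-ct}$, because $G$ is transitive on $\Omega'$. ∎

**Lemma 7.** Fix $0<\alpha<1/10$. Let $t\ge t_0(\alpha)$, $\lambda\ge1$ and $h\le\min(1/\lambda,t^{-1/2})$. There is a set of *regular* pairs $(\sigma,\omega_0)$, of probability at least $1-\exp(-t^{\alpha/5})$, with the following properties.

* The trajectory $\sigma$ has at most $(1+\alpha)t$ marks.
* Outside a set of $\sigma'$ of probability at most $8^th^{(1-2\alpha)t}$, every $y\in\Omega$ satisfies
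$$\mathbb P_\omega\big(yF(\sigma,\omega)=yF(\sigma',\omega)\big)\le|\Omega|^{-1}+\delta,\qquad\delta=C\exp(-c\lambda ht^{1-\alpha/4}).$$

Here $\sigma,\sigma'$ have rate one and $\omega$ has rate $\lambda$.

*Proof.* Cut $[0,t]$ into blocks of equal length $\ell\in[t^{\alpha/4},2t^{\alpha/4}]$. Call a mark of $\sigma$ isolated if it is farther than $2h$ from all other marks of $\sigma\cup\omega_0$. For regularity we require that every block contain a rich interval and at most $2\ell$ marks of $\sigma$. We also require that $\sigma$ have at most $(1+\alpha)t$ marks, of which at least $(1-\alpha)t$ are isolated. Chernoff bounds give the stated probability.

If at least $\alpha t$ marks are exposed, they occupy at least $\alpha t/(2\ell)$ blocks. Use every fourth occupied block, with a rich interval taken from two blocks earlier. After discarding blocks at the ends, this gives at least $\alpha t/(10\ell)$ disjoint windows, and Lemma 5 applies.

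Otherwise $\sigma'$ meets at least $(1-2\alpha)t$ of the at most $2t$ disjoint neighbourhoods of isolated marks. This has probability at most $4^t(2h)^{(1-2\alpha)t}$. ∎

## 4. Proof of Theorem 1

Fix a small $\alpha>0$ and then a large **constant** $t$. Put
$$\lambda=1/h=n^{1-\alpha},\qquad k=\lfloor(1-3\alpha)t\log n/\Lambda\rfloor .$$
In Lemma 7 we then have $t\delta\to0$ as $t\to\infty$. So we may assume that
$$(1+|\Omega|\delta)^k\le n^{1/4},\qquad 8^th^{(1-2\alpha)t}\le|\Omega|^{-k}.$$
Fix $\omega_0$ with at most $2t$ marks such that $\sigma$ is regular with probability at least $1/2$.

**Side effects.** Perform the word of $\sigma\cup\omega_0$ and then the inverse of the word of $\omega_0$. Let $U(\sigma)$ be the resulting action on the special stickers of the row index and on a pair whose column is idle. It lies in a group generated by conjugates of row moves by core words. The order of this group, and the number of moves needed to undo any of its elements using such conjugates, are at most an absolute constant $C_0$.

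Choose $u$ so that the set $\Sigma$ of regular $\sigma$ with $U(\sigma)=u$ has probability at least $1/(2C_0)$.

**A table of row operations.** Take $k$ independent columns $\omega=(\omega_1,\dots,\omega_k)$ of rate $\lambda$. Take independent $\sigma,\sigma'$ conditioned to lie in $\Sigma$. By Lemma 7, every $y\in\Omega^k$ satisfies
$$\mathbb P\big(yF(\sigma,\omega)=yF(\sigma',\omega)\big)\le(|\Omega|^{-1}+\delta)^k+2C_0|\Omega|^{-k}\le2n^{1/4}|\Omega|^{-k}.$$
The support of a law has size at least the reciprocal of its collision probability. By Jensen's inequality, the set
$$\mathcal R=\{(y,yF(\sigma,\omega)):y\in\Omega^k,\ \sigma\in\Sigma\}\subset\Omega^k\times\Omega^k$$
has expected density at least $n^{-1/4}/2$. So, with probability at least $n^{-1/4}/4$, it has density at least $n^{-1/3}$ and the columns have at most $2k\lambda t$ marks in total. Fix such columns.

Choose $\lceil\sqrt n\rceil$ independent uniform pairs $(p_i,q_i)\in G^k\times G^k$. Except with probability $|\Omega|^{2k}\exp(-n^{1/6})=o(1)$,
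$$\text{for all }y,y'\in\Omega^k\text{ there is }i\text{ with }(yp_i,\,y'q_i)\in\mathcal R.\tag{1}$$

**Solving a block.** Let $X,Y\subset[m]$ be disjoint, with $|X|=k$. Give each $v\in Y$ a number $i(v)$ and a trajectory $\sigma_v\in\Sigma$. Perform four steps.

1. Apply $p_{i(v)}$ to the row of each $v\in Y$ to $X$.
2. Run $\omega_0$, the columns $\omega$ on $X$, and all the $\sigma_v$, in time order.
3. Apply the inverse of the core-and-column word from step 2. Then undo $u$ at all indices of $Y$ in parallel. This step acts on every row to $X$ by the same element $z\in\Gamma^k$.
4. Apply $z^{-1}q_{i(v)}^{-1}z\in G^k$ to the row of each $v$.

To take a row from $y$ to a target $y^*$, use (1) with $y'=y^*z^{-1}$. Thus all rows can be taken to arbitrary targets. By step 3, the only other stickers affected belong to pairs inside $Y$.

By Lemma 3, steps 1 and 4 cost $O(|Y|+k\sqrt n)$ moves, with an absolute implied constant. The total cost is therefore at most
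$$\big((1+\alpha)t+C_1\big)|Y|+O(n^{1-\alpha}\log n),$$
where $C_1$ is absolute. We may take $t\ge C_1/\alpha$.

**The whole cube.** First set the special stickers, using Lemma 4. Divide all but $O(\log^3n)$ indices into $\lceil\log^2n\rceil$ groups of equal size divisible by $k$, and cut the groups into blocks of size $k$. For every two groups, take the later as $Y$ and each block of the earlier in turn as $X$. The cost per pair is $(1+O(\alpha))\Lambda/\log n$.

The remaining $O(n^2/\log^2n)$ pairs are set individually at the end, by Lemma 3. Altogether we use $(1+O(\alpha))T_n$ moves.

For the algorithm, enlarge $\Sigma$ to all trajectories with at most $(1+\alpha)t$ marks and $U=u$. Only the types of their marks and their positions among the other marks matter, so there are $n^{O(t)}$ cases. Also $|\Omega|^k=n^{O(t)}$. We can therefore sample $\omega_0$, $\omega$ and the $(p_i,q_i)$, try every $u$, and check (1) and the mark counts in polynomial time. The expected number of trials is $O(n^{1/4})$. ∎

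## 5. Short rows are nearly uniform

We turn to Theorem 2. Fix $0<\varepsilon<1$ and a starting state. From now on all index trajectories have rate one. Set
$$\alpha=\frac{\varepsilon}{30},\qquad t=(1+\varepsilon)\frac{m\Lambda}{2\log n},\qquad h=n^{\alpha-1},\qquad k_0=\Big\lfloor\frac{(1-4\alpha)t\log n}{\Lambda}\Big\rfloor .$$
The expected number of moves by time $t$ is $(1+\varepsilon+o(1))T_n$. Also $k_0\ge m/3$.

**Lemma 8.** There is $c_1>0$ such that the following holds w.o.p. For every $v$ and every $A\subset[m]\setminus\{v\}$ with $|A|\le k_0$, the conditional law of the row of $v$ to $A$, given $(\omega_0,\omega_A)$, has $\mathrm{KL}\le n^{1-c_1}$.

*Proof.* After excluding a negligible set, fix $\omega_0$ for which irregular $\sigma$ have negligible probability. Fix $v$ and $A$. The chain rule writes the relative entropy as $\sum_{j\in A}d_j$. Here $d_j\in[0,\Lambda]$ is the relative entropy of entry $j$ given the tuple $L$ of earlier entries.

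We argue as in the leftover hash lemma [11]. Fix the earlier columns, so that $L$ is a function of $\sigma$ with at most $n^{(1-4\alpha)t}$ values. Put
$$p(l,z)=\mathbb P_\sigma(\sigma\text{ regular},\ L=l,\ \text{entry }j=z),\qquad p(l)=\sum_zp(l,z).$$
Lemma 7, in which $\delta$ is now negligible, gives
$$\mathbb E_{\omega_j}\sum_z\big(p(l,z)-p(l)/|\Omega|\big)^2\le\delta\,p(l)^2+n^{-(1-3\alpha)t}p(l).$$
Take square roots and sum over $l$. By Cauchy–Schwarz,
$$\mathbb E_{\omega_j}\sum_{l,z}\big|p(l,z)-p(l)/|\Omega|\big|\le C(\sqrt\delta+n^{-\alpha t/2}).$$
On a fixed alphabet, $\mathrm{KL}$ is at most a constant times the distance to uniform. Hence $\mathbb E_{\omega_j}d_j\le e^{-n^c}$, whatever the earlier columns are.

By convexity, $\mathbb E_{\omega_j}\exp(n^cd_j/\Lambda)\le2$. Therefore
$$\mathbb P\Big(\sum_jd_j>n^{1-c/2}\Big)\le2^m\exp(-n^{1+c/2}/\Lambda).$$
A union bound over $v$ and $A$ finishes the proof. ∎

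## 6. Predictable scrambles are rare

Put $D=\lceil5/\alpha\rceil$. Fix $\gamma>0$ with $(2D+8)\gamma\le\alpha/8$ and $3\gamma\le c_1$. Set
$$\rho=n^{-\alpha},\quad\tau=n^{-\alpha/4},\quad\eta=n^{-2\gamma},\quad\theta=n^{-3\gamma},\quad\zeta=n^{-4\gamma}.$$
A sample from the *noise law* $\mathcal N_\eta$ on $G$ is the identity with probability $1-\eta$ and is uniform otherwise. This law is invariant under conjugation by $\Gamma$. We write $\xi$ for a vector of independent samples from it.

Call $(\omega_0,\omega_A)$ *typical* if the following hold.

* **(T1)** $\omega_0$ has at most $2t$ marks, and each $\omega_j$ has between $(1-\alpha)t$ and $2t$ marks.
* **(T2)** Every interval of length $h$ contains at most $n^\alpha$ marks of $\omega_A$.
* **(T3)** For $j\in A$ and $i\in A\cup\{0\}$, at most $n^\alpha$ marks of $\omega_j$ lie within $h$ of a different mark of $\omega_i$.
* **(T4)** For $j\in A$, $e\in\mathcal C$ and each $J=(ln^\gamma,(l+1)n^\gamma]\subset[0,t]$ with $l$ an integer, the law over $\sigma$ of $F_J(\sigma,\omega_j)^{-1}eF_J(\sigma,\omega_j)$ is within $1/n$ of uniform on $\mathcal C$.

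Typicality holds w.o.p. for $A=[m]$, and hence for all $A$ at once. Chernoff bounds give (T1)–(T3), since $mh\le n^\alpha/2$ and $th=o(n^\alpha)$. Lemma 6 and Markov's inequality give (T4).

**Proposition 9.** Fix $\omega_0$, a set $A\subset[m]$ with $|A|\ge m/3$, and $y\in\Omega^A$. For each $j\in A$, fix $f_j:\Omega^A\to[-1,1]$ whose average over coordinate $j$ is identically zero. Write $Y(\sigma)=yF(\sigma,\omega_A)$. Call $\omega_A$ *predictable* if
$$\mathbb E_{\sigma,\xi}\,f_j(Y(\sigma)\xi)\ge\theta\quad\text{for every }j\in A.$$
Then
$$\mathbb P_{\omega_A}(\text{typical and predictable})\le n^{-(1-7\alpha)|A|t}.$$

To prove this we guess the scramble one short interval at a time. Sliding a row move across the interval changes only entries whose columns moved in it, and the predictors detect these changes. We need two analytic lemmas.

### 6.1 Inserting a mark

Let $\sigma+b_u$ denote $\sigma$ with an extra mark of type $b$ at time $u$.

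**Lemma 10.** Let $\Phi(\sigma)$ be bounded. Let $\psi_u\in[-1,1]$ depend only on the marks of $\sigma$ after time $u$. Then
$$\int_0^t\Big(\mathbb E\big[(\Phi(\sigma+b_u)-\Phi(\sigma))\psi_u\big]\Big)^2du\le18\,\mathbb E\Phi^2.\tag{2}$$
If also $|\mathbb E\psi_u\psi_{u'}|\le1/n$ whenever $|u-u'|\ge2n^\gamma$, then
$$\int_0^t\big(\mathbb E[\Phi\psi_u]\big)^2du\le(4n^\gamma+1)\,\mathbb E\Phi^2.\tag{3}$$

*Proof.* Let $a(u)$ be the expectation inside the integral in (2). Integrate $a(u)\psi_u$ against the compensated process of type-$b$ marks, which has rate $1/18$, and call the result $Z$. The Mecke formula [12, Theorem 4.1] gives $\mathbb E\Phi Z=\frac1{18}\int a^2$. The integrand is predictable in reversed time, so the martingale isometry gives $\mathbb EZ^2\le\frac1{18}\int a^2$. Cauchy–Schwarz gives (2).

For (3), take $a(u)=\mathbb E\Phi\psi_u$ and $Z=\int a(u)\psi_u\,du$. Then $\mathbb E\Phi Z=\int a^2$ and $\mathbb EZ^2\le(4n^\gamma+t/n)\int a^2$. Apply Cauchy–Schwarz again. ∎

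### 6.2 Revealing a little of the noise

Write $\xi_i=\xi_i'\xi_i''$ with independent factors $\xi_i'\sim\mathcal N_{\eta'}$ and $\xi_i''\sim\mathcal N_{\eta''}$, where
$$\eta'=\rho\eta,\qquad(1-\eta')(1-\eta'')=1-\eta.$$
For a function $B(\xi)$, let $B=\sum_SB_S$ be its orthogonal (Efron–Stein) decomposition under the noise law. With norms taken under that law, define
$$\operatorname{Inf}_i(B)=\sum_{S\ni i,\ |S|\le D}\|B_S\|_2^2 .$$
This is convex in $B$. If $|B|\le1$, then $\sum_i\operatorname{Inf}_i(B)\le D$.

We use hypercontractivity [13, Theorem 10.21] in the following form. If every atom of each factor of a product space has mass at least $p$, then functions of degree at most $D$ satisfy $\|B\|_{2q}\le(2q/p)^{D/2}\|B\|_2$ for $q\ge1$.

**Lemma 11.** Suppose $|B|\le1$ and $\operatorname{Inf}_i(B)\le2\tau$ for all $i$ in a set $Z$. Then
$$\mathbb P\big(|\mathbb E[B\mid\xi'_Z]-\mathbb EB|>\zeta\big)=O(n^{-4}).$$

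*Proof.* Since $(1-\eta')\eta''=(1-\rho)\eta$, we have $\mathbb P(\xi_i'=1\mid\xi_i=x)\ge1-\rho$ for every $x$. So we may generate $\xi'$ from $\xi$ as follows. Choose a set $R$ containing each coordinate independently with probability $\rho$, independently of $\xi$. Put $\xi'_i=1$ off $R$. On $R$, draw $\xi_i'$ from a law depending only on $\xi_i$. Then
$$\mathbb E[B\mid\xi_Z']-\mathbb EB=\mathbb E\Big[\sum_{\emptyset\ne S\subset R\cap Z}B_S\ \Big|\ \xi'_Z\Big].$$
Split the sum at degree $D$. By Jensen's inequality, it suffices to bound moments of the two parts before conditioning.

The part with $|S|>D$ has second moment at most $\rho^D\le n^{-5}$. So its contribution exceeds $\zeta/2$ in absolute value with probability $O(n^{-4})$.

For fixed $R$, the other part has $2q$-th moment at most $(C/\eta)^{Dq}\mathcal V^q$, where
$$\mathcal V=\sum_{\emptyset\ne S\subset R\cap Z,\ |S|\le D}\|B_S\|_2^2.$$
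Expand $\mathbb E\mathcal V^q$ by choosing the $q$ sets in turn. A set disjoint from the earlier ones contributes a new factor at most $\rho$. The sets that meet the earlier ones have total weight at most $2qD\tau$. Hence $\mathbb E\mathcal V^q\le(\rho+2qD\tau)^q$.

The probability that this part contributes more than $\zeta/2$ is therefore at most
$$(C\eta^{-D}\tau\zeta^{-2})^q=O(n^{-\alpha q/8}).$$
Take $q=\lceil32/\alpha\rceil$. ∎

### 6.3 Proof of Proposition 9

Condition on the times of the $N$ marks of $\omega_A$. By (T1) we may assume $(1-\alpha)|A|t\le N\le2mt$. The labels of the marks, each an index together with a move type, are independent and uniform on a set of size $18|A|\ge n$.

We describe a randomized guesser that outputs each typical predictable labelling with probability at least $n^{-6\alpha N}$. There are then at most $n^{6\alpha N}$ such labellings. Their total probability is at most $n^{-(1-6\alpha)N}$, which proves the proposition. For the analysis, fix one such labelling.

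**Step 1: the signal.** We write coordinate $j$ as the last argument of $f_j$. For $g\in G$, define
$$\varphi_j(\sigma;g)=\mathbb E_\xi f_j\big((Y_i(\sigma)\xi_i)_{i\ne j},\,Y_j(\sigma)g\big),$$
$$\beta_j(g)=\mathbb E_\sigma\varphi_j(\sigma;g),\qquad\bar\beta_j(g)=\frac1{|\mathcal C|}\sum_{e\in\mathcal C}\beta_j(eg).$$
The function $\beta_j$ has mean zero on $G$, and predictability says that $(1-\eta)\beta_j(1)\ge\theta$. Since $\mathcal C$ generates $G$, only constants are fixed by averaging over $\mathcal C$. So there is an absolute $\kappa>0$ with
$$\|\beta_j-\bar\beta_j\|_\infty\ge\kappa\theta.\tag{4}$$

For $i\ne j$, put
$$\mathcal I_{ij}(\sigma)=\sum_{z\in\Omega}\operatorname{Inf}_i\Big[\xi\mapsto f_j\big((Y_l(\sigma)\xi_l)_{l\ne j},z\big)\Big],\qquad J_j=\{i\ne j:\mathbb E_\sigma\mathcal I_{ij}>\tau\}.$$
We have $\sum_i\mathcal I_{ij}\le D|\Omega|$, so $|J_j|=O(n^{\alpha/4})$.

**Step 2: good times.** Fix two row moves $b_1,b_2$ with different axes. Put $R_i(u)=F_{(u,t]}(\sigma,\omega_i)$. Call $u$ *good for $j$* if, for all $b\in\{b_1,b_2\}$, $g\in G$, $e\in\mathcal C$ and $i\in A\setminus(J_j\cup\{j\})$,
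$$\big|\mathbb E_\sigma\varphi_j(\sigma+b_u;g)-\beta_j(g)\big|\le\zeta,\tag{5}$$
$$\big|\mathbb E_\sigma\varphi_j\big(\sigma+b_u;R_j(u)^{-1}eR_j(u)g\big)-\bar\beta_j(g)\big|\le\zeta,\tag{6}$$
$$\mathbb E_\sigma\mathcal I_{ij}(\sigma+b_u)\le2\tau.\tag{7}$$

We bound the measure of the times at which each condition fails.

* For (5), inequality (2) with $\psi=1$ gives measure $O(\zeta^{-2})$.
* For (6), split according to the value $e'$ of $R_j(u)^{-1}eR_j(u)$. Use (2) to remove the inserted mark. Then apply (3) with $\psi_u=\mathbf 1[R_j(u)^{-1}eR_j(u)=e']-1/|\mathcal C|$. Its hypothesis holds because between $u$ and $u'\ge u+2n^\gamma$ lies an interval from (T4), and we may condition on $\sigma$ outside that interval. This gives measure $O(n^\gamma\zeta^{-2})$.
* For (7), apply (2) to each $\mathcal I_{ij}$ and sum over $i$. This gives measure $O(\tau^{-2})$.

So the times that are not good for $j$ have measure $O(n^{\alpha/2})$.

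**Step 3: the guesser.** The guesser knows the mark times, $\omega_0$, $y$ and the $f_j$. It chooses a uniformly shifted grid of intervals of length $h$. It also samples $s=\lceil\sqrt n\rceil$ independent row trajectories $\sigma_1,\dots,\sigma_s$.

Next it guesses the following *advice* uniformly at random: all the elements $F(\sigma_a,\omega_i)$, all the sets $J_j$, and all the $\beta_j$ to precision $1/n$. The advice is correct with probability at least $\exp(-O(n^{3/2}))=n^{-o(N)}$.

It then processes the intervals $I=(u-h,u]$ in time order. If the advice and the earlier labels are correct, it can compute, for each sampled $\sigma$,
$$P_i=F_{[0,u-h]}(\sigma,\omega_i),\qquad V_i=P_i^{-1}F(\sigma,\omega_i).$$
For each $b\in\{b_1,b_2\}$, it draws a fresh vector $\chi\in G^A$ with independent $\mathcal N_{\eta'}$ entries. Using this same $\chi$ for every $j$, it computes
$$\widehat\beta_j(g)=\operatorname*{avg}_{\sigma_1,\dots,\sigma_s}\ \mathbb E\,f_j\big((y_iP_i\,b\,x_i\,V_i)_{i\ne j},\ y_jP_j\,b\,V_j\,g\big).\tag{8}$$
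Here $x_i=\chi_i\xi_i''$ for $i\notin J_j$, and $x_i=\xi_i$ for $i\in J_j$. The expectation is over the fresh noise variables $\xi_i''$ and $\xi_i$.

The guesser puts $j$ on a list $L_I$ if, for either choice of $b$, the function $\widehat\beta_j$ differs from the advised $\beta_j$ by more than $\kappa\theta/2$ in the sup norm. Finally it guesses each label in $I$ independently. With probability $1/2$ it chooses uniformly among the labels with index in $L_I$. Otherwise, or if $L_I$ is empty, it chooses uniformly among all labels. The two partial intervals at the ends get empty lists.

**Step 4: planting the true moves in the noise.** Let $z_i\in\Gamma$ be the product of the true moves of column $i$ in $I$, and put
$$e_i=b^{-1}z_ibz_i^{-1}\in G.$$
Consider the *planted* law, under which $\chi_i=e_i\xi_i'$ with $\xi_i'\sim\mathcal N_{\eta'}$. Over all intervals and both choices of $b$, at most $2N$ of the $e_i$ are nontrivial. The density of the planted law with respect to the real law is therefore at most
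$$(|G|/\eta')^{2N}\le n^{3\alpha N}.\tag{9}$$
We analyse the lists under the planted law, computed with correct advice and correct earlier labels.

Call $(j,I)$ *clean* if $u$ is good for $j$ and $I$ contains no mark of the core or of an index in $J_j$. We claim that, with probability $1-o(1)$, all clean $(j,I)$ satisfy:

> If $j$ has no mark in $I$, it is not listed. If it has exactly one, it is listed.

Fix a clean $(j,I)$. Except with probability at most $h$, a random $\sigma$ has no mark in $I$. In that case $V_i=\widetilde V_i:=z_iR_i(u)$, and
$$Y_i':=Y_i(\sigma+b_u)=y_iP_iz_ibR_i(u)=y_iP_i\,b\,e_i\widetilde V_i.$$
Define
$$B(\xi)=\mathbb E_\sigma f_j\Big(\big(Y_i'\,\widetilde V_i^{-1}\xi_i\widetilde V_i\big)_{i\ne j},\ Y_j'\,\widetilde V_j^{-1}e_j^{-1}\widetilde V_j\,g\Big),\qquad Z=A\setminus(J_j\cup\{j\}).$$
Since $e_i=1$ on $J_j$, the mean of (8) over the sampled trajectories is within $2h$ of $\mathbb E[B\mid\xi_Z']$. By Hoeffding's inequality, the sampling error is at most $\zeta$ w.o.p.

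Conjugating the noise coordinates preserves influences. So convexity and (7) give $\operatorname{Inf}_i(B)\le2\tau$ for $i\in Z$, and Lemma 11 applies. There are $O(n^3)$ choices of $(j,I,b,g)$. Hence, with probability $1-o(1)$, in all clean cases
$$\widehat\beta_j(g)=\mathbb EB+O(\zeta)=\mathbb E_\sigma\varphi_j\big(\sigma+b_u;\ \widetilde V_j^{-1}e_j^{-1}\widetilde V_j\,g\big)+O(\zeta).$$

If $j$ has no mark in $I$, then $e_j=1$, and (5) gives $\widehat\beta_j=\beta_j+O(\zeta)$. If $j$ has exactly one mark, one choice of $b$ is perpendicular to it. For that choice $z_j^{-1}e_j^{-1}z_j\in\mathcal C$, and (6) gives $\widehat\beta_j=\bar\beta_j+O(\zeta)$. Since $\zeta=o(\theta)$, the claim follows from (4).

**Step 5: the probability of a correct guess.** By Step 2 and Markov's inequality for the grid shift, with probability $1-o(1)$ at most $n^{2-\alpha/3}$ pairs $(j,I)$ have an endpoint $u$ that is not good for $j$.

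By (T3), only $O(n^{1+5\alpha/4})$ marks, summed over all $j$, share their interval with another mark of $j$, of the core, or of $J_j$. By (T2), the partial intervals contain at most $2n^\alpha$ marks. So all but $o(N)$ marks have their index listed.

A listed pair $(j,I)$ either has a mark of $j$ in $I$ or is not clean. By (T1),
$$\sum_I|L_I|\le N+n^{2-\alpha/3}+2t\sum_j(|J_j|+1)=O(n^{\alpha/4}N).$$
By (T2), the average of $|L_I|$ over the marks is then $O(n^{5\alpha/4})$.

A listed label is guessed correctly with probability at least $1/(36|L_I|)$, and any label with probability at least $1/(36m)$. By the arithmetic–geometric mean inequality, the product of these probabilities is at least $n^{-2\alpha N}$. Including the advice and the change of measure (9), the guesser succeeds with probability at least $n^{-5\alpha N-o(N)}\ge n^{-6\alpha N}$. ∎

## 7. Long rows avoid small sets

Fix $v$ and put $K=[v-1]$. At time $t$, let $X_K$ be the state of the pairs inside $K$, and let $Y$ be the row of $v$ to $K$. Put $\Delta=n^{1-\gamma}$.

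**Proposition 12.** For each possible value $x$ of $X_K$, fix a set $S(x)\subset\Omega^K$ of density at most $e^{-\Delta}$. Then w.o.p.
$$\mathbb P\big(Y\in S(X_K)\mid\omega_0,\omega_K\big)\le n^{-\gamma}.$$
The bound on the exceptional probability is uniform in $v$ and in the sets $S(x)$.

*Proof.* Assume typicality and the conclusion of Lemma 8. Suppose the displayed bound fails, and let $x=X_K$.

**A large set of columns is predictable.** Consider the law of $y\xi$, where $y$ is uniform in $S(x)$. Let $\nu$ be the density of the equal mixture of this law and the uniform law. Let $\nu_A$ be its marginal density on $A\subset K$. With $\omega_0,\omega_K$ fixed, put $W=Y\xi$ and
$$\Psi(A)=\mathbb E_{\omega_v,\xi}\log\nu_A(W_A).$$
Always $\nu\ge1/2$. When $Y\in S(x)$, also $\nu(W)\ge\frac12e^\Delta\,\mathbb P(W\mid Y)$. The noise has entropy $O(n\eta\log n)=o(\Delta)$. Hence $\Psi(K)\ge n^{1-2\gamma}/2$.

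Choose $A$ to maximize $\Psi(A)-|\Omega|\theta|A|$. Then $\Psi(A)\ge n^{1-2\gamma}/3$. On the other hand, Gibbs' inequality and data processing give
$$\Psi(A)\le\mathrm{KL}(W_A)\le\mathrm{KL}(Y_A)$$
for the conditional laws. Lemma 8 therefore forces $|A|>k_0\ge m/3$.

For $j\in A$, put $f_j=(\nu_A/\nu_{A\setminus j}-1)/|\Omega|$. This function takes values in $[-1,1]$ and has average zero over coordinate $j$. Maximality gives $\Psi(A)-\Psi(A\setminus j)\ge|\Omega|\theta$. Since $\log r\le r-1$, we get $\mathbb Ef_j(W_A)\ge\theta$. Thus $\omega_A$ is predictable by functions that depend only on $(x,A)$.

**The other indices have unlikely rows.** Let $|A'|=k_0$. Call $j\notin A'$ *heavy for $A'$* if its actual row to $A'$ has conditional probability greater than $|\Omega|^{-(1-\alpha)k_0}$, given $(\omega_0,\omega_{A'})$.

The expected positive part of a log-density is at most $\mathrm{KL}+1$. So, when the bounds of Lemma 8 hold for $A'$, each $j$ is heavy with conditional probability $O(n^{-c_1})$. These events are conditionally independent. The probability that some such $A'$ has more than $\alpha m$ heavy indices is at most $4^m(Cn^{-c_1})^{\alpha m}$. This is negligible, and we exclude the event.

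**Counting.** Let $A'$ consist of the first $k_0$ elements of $A$. We have found a triple $(x,A,E)$, with $E\subset K\setminus A$ and $|E|\le\alpha m$, such that:

* $(\omega_0,\omega_A)$ is typical, and $\omega_A$ is predictable by the functions determined by $(x,A)$;
* each $j\in K\setminus(A\cup E)$ is not heavy for $A'$, and its row to $A'$ is the one prescribed by $x$.

Now fix a triple. Proposition 9 bounds the probability of the first event. Given $(\omega_0,\omega_A)$, the conditions in the second event are independent, and each has probability at most $|\Omega|^{-(1-\alpha)k_0}\le n^{-(1-7\alpha)t}$. Since $|K|\ge m/3$, the joint probability is at most
$$n^{-(1-7\alpha)(|K|-\alpha m)t}\le n^{-(1-10\alpha)|K|t}.$$
The number of triples is at most
$$4^m|\Omega|^{|K|m/2}=4^mn^{|K|t/(1+\varepsilon)}.$$
As $10\alpha=\varepsilon/3$, the union bound is at most $4^mn^{-\varepsilon|K|t/6}$, which is negligible. ∎

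**Corollary 13.** At time $t$, the law of the cube is within negligible distance of a law with density at most $\exp(O(n^{2-\gamma}))$.

*Proof.* For each $v$, let $S_v(x)$ be the set where the conditional density of row $v$, given $X_{[v-1]}=x$, exceeds $e^\Delta$. This set has density at most $e^{-\Delta}$.

Reveal $\omega_0,\omega_1,\dots$ in order. By Proposition 12, outside a negligible event, the number of rows that lie in their sets is dominated by a $\operatorname{Bin}(m,n^{-\gamma})$ variable. It is therefore at most $n^{1-\gamma}$ w.o.p.

The density of the pair states is the product of these conditional densities. Including the special stickers multiplies it by at most $|\mathcal S|$. So w.o.p. the log-density at the actual state is at most
$$m\Delta+n^{1-\gamma}m\Lambda+\log|\mathcal S|=O(n^{2-\gamma}).$$
Condition on this event. ∎

## 8. Completing the mixing

**Proposition 14.** Start from a law with density at most $\exp(O(n^{2-\gamma}))$, and put $s=n^{1-\gamma/8}$. At time $2s$, the distance to uniform is negligible.

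*Proof.* Put $k=\lceil n^{1-\gamma/4}\rceil$ and $p=\exp(-n^{\gamma/16})$. Note that $k\log(1/p)=o(s)$ and $n^{2-\gamma}=o(k^2)$. In this proof, $F$ refers to a time interval of length $s$. Fix $v$ and let $K=[v-1]$.

**Step 1: few choices of columns favour a given small set.** We claim that, outside a negligible set of $\omega_0$, every $y\in\Omega^K$ and every $S\subset\Omega^K$ of density $O(e^{-k})$ satisfy
$$\mathbb P_{\omega_K}\Big(\mathbb P_\sigma\big(yF(\sigma,\omega_K)\in S\big)\ge p\Big)\le e^{-k^2/2}.\tag{10}$$

Call $(\sigma_1,\dots,\sigma_k)$ *flat* if, for every $z\in\Omega$, the law of $(zF(\sigma_a,\omega))_{a\le k}$ over one random column $\omega$ has density at most $1+1/n$. Apply Lemma 6 with rows and columns exchanged, starting from a point mass. It shows that flatness fails with probability at most $Cn^2|\Omega|^{2k}e^{-cs}\le e^{-cs/2}$. So, outside a negligible set of $\omega_0$, flatness fails with conditional probability at most $p^k/2$.

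Let $q$ be the left side of (10). Consider the event that the tuple is flat and all $k$ rows $yF(\sigma_a,\omega_K)$ lie in $S$. Conditioning on $\omega_K$ shows that its probability is at least $qp^k/2$. Conditioning on the tuple, and using independence of the columns, shows that it is at most $(1+1/n)^m(Ce^{-k})^k$. This proves (10).

**Step 2: each row has bounded conditional density at time $s$.** Let $Y$ be the row of $v$ to $K$. Let $Z$ record the special stickers and the pairs inside $K$. Let $Z^-$ be $Z$ without the special stickers that involve $v$. Subscripts denote time.

Let $\nu(\cdot\mid z)$ be the conditional density of $Y_s$ given $Z_s=z$. Let $S(z^-)$ be the union of the sets $\{\nu(\cdot\mid z)>e^k\}$ over the boundedly many completions $z$ of $z^-$. Its density is $O(e^{-k})$. Keep these sets fixed.

The pair $(Z_s^-,Y_0)$ does not depend on $\omega_v$. If the starting state were uniform, this pair would be independent of all the trajectories. Indeed, $Z_0^-$ and $Y_0$ would be independent and uniform, and any fixed trajectories act bijectively on the values of $Z^-$.

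Consider the event that $\omega_0$ is not exceptional in Step 1 and
$$\mathbb P_\sigma\big(Y_0F(\sigma,\omega_K)\in S(Z_s^-)\big)\ge p.$$
By (10), its probability from a uniform start is at most $e^{-k^2/2}$. From our start, its probability is at most $\exp(O(n^{2-\gamma})-k^2/2)$. Since $p$ is negligible, we conclude that $\nu(Y_s\mid Z_s)\le e^k$ w.o.p.

**Step 3: each row is uniform at time $2s$.** After discarding negligible mass, the conditional density of $Y_s$ given $Z_s$ is at most $e^k$. Subtract its mean and apply Lemma 6 on the interval $(s,2s]$. Take $U$ to be the permutation applied to the special stickers that involve $v$; it has boundedly many values.

Up to an additional error $Ce^{k-cs/2}$, the row $Y_{2s}$ is then uniform and independent of $Z_s$, $U$ and the new trajectories other than $\omega_v$, taken together. These data determine $Z_{2s}$. So, up to negligible error, row $v$ is uniform and independent of the special stickers and the earlier rows.

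Sum these errors over $v$, and apply Lemma 4 to the special stickers. ∎

### Proof of Theorem 2

By Corollary 13 and Proposition 14, the continuous-time walk at time $t+2s$ is within $e^{-n^c}$ of uniform from every start. We may take $c<1$. The number of moves made is Poisson with mean
$$T'=\tfrac n2(t+2s)=(1+\varepsilon+o(1))T_n .$$
It remains to pass to a fixed number of moves.

The one-move transition matrix is symmetric. Each nontrivial eigenvalue $\lambda$ satisfies $e^{-T'(1-\lambda)}\le2e^{-n^c}$, so $1-\lambda\ge n^{c-2}$. Also $\lambda\ge-1/3$, because the matrix is an average of operators $(a+a^2+a^3)/3$ with $a^4=1$.

The Poisson variable equals $\lfloor T'\rfloor$ with probability at least $1/n$. So, after removing mass at most $ne^{-n^c}$, the law after exactly $\lfloor T'\rfloor$ moves has density at most $n$. A further $\lceil n^{2-c/2}\rceil=o(T_n)$ moves reduce the $L^2$ norm of its nonconstant part to at most $n\exp(-n^{c/2})$.

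Thus the distance to uniform is negligible after $(1+\varepsilon+o(1))T_n$ moves. It never increases afterwards. Since $\varepsilon$ was arbitrary, this gives the upper bound, and the lower bound was proved in Section 2. ∎
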